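\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\st}{\operatorname{st}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\kind}{\boldsymbol{k}_{\mathrm{ind}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\oo}{\mathrm{o}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{A short proof of triangulation with standard part map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V$ be a proper convex subring of an o-minimal field, and suppose the
structure induced on its residue field is o-minimal. We give a short proof,
from textbook o-minimality, of the theorem of van den Dries and
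Ma\v{r}\'{i}kov\'{a} that a closed definable subset of $V^n$ and its standard
part can be triangulated simultaneously. An elementary estimate for hausdorff
distances in a definable family replaces the earlier proofs of the axiom
scheme $\Sigma$.
\end{abstract}

\section{Introduction}

This paper gives new proofs of the main results of van den Dries and
Ma\v{r}\'{i}kov\'{a} \cite{DM}, whose notation we keep. Thus $R$ is an
o-minimal expansion of an ordered field, $V\ne R$ is a convex subring with
maximal ideal $\ma$, and $\st\colon V\to\bk=V/\ma$ is the residue map.
``Definable'' refers to $R$, with parameters, unless another structure is
named. We write $\st X$ for $\st(X\cap V^n)$ when $X\subseteq R^n$, and $\kind$
for the ordered field $\bk$ expanded by all $\st X$ with $X$ definable.
A definable set is {\em $V$-bounded\/} if it lies in $[-r,r]^n$ for some
$r\in V$; by taking a supremum one sees that this just means that it lies
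in $V^n$.

Simplexes are closed, and $S^{\oo}$ is the interior of $S$ in its affine span.
A {\em complex\/} $K$ is a finite set of simplexes, closed under taking faces,
any two of which are disjoint or meet in a common face; its union is $|K|$.
A {\em $V$-complex\/} is a complex $K$ with $|K|\subseteq V^n$ such that
$\st K:=\{\st S: S\in K\}$ is a complex in $\bk^n$. A {\em $V$-triangulation\/}
of a definable $X\subseteq V^n$ consists of a $V$-complex $K$ in $R^n$ and a
definable homeomorphism $\phi\colon X\to|K|$ such that $\st x\mapsto\st\phi(x)$
is a well-defined homeomorphism $\st X\to|\st K|$. (This map is then definable
in $\kind$.) It is {\em compatible\/} with $X'\subseteq X$ if $\phi(X')$ is a
union of sets $S^{\oo}$, $S\in K$.

\begin{theorem}\label{main}
Suppose the sets $\st X$ with $X\in\Def^2(R)$ generate the boolean algebra
$\Def^2(\kind)$, or just that $\kind$ is o-minimal. Then for all definable
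$X_1,\dots,X_k\subseteq X\subseteq V^n$ with $X$ closed, there is a
$V$-triangulation of $X$ compatible with $X_1,\dots,X_k$.
\end{theorem}

\noindent
Under the first hypothesis this is the triangulation theorem of \cite{DM}.
That paper also compares several conditions on $(R,V)$. For
$X\subseteq R^{1+n}$ put $X(t):=\{x:(t,x)\in X\}$. The conditions are:
\begin{itemize}
\item[$\Sigma$:] for every $n$ and every definable $X\subseteq[-1,1]^{1+n}$
there is $\epsilon\in\ma^{>0}$ such that $\st X(t)=\st X(\epsilon)$ whenever
$\epsilon\le t\in\ma$;
\item[$\Sigma_{\mathrm i}$:] the same for those $X$ for which $X(t)$ increases
with $t\in[-1,1]$;
\item[$\C(n)$:] the closed sets in $\Def^n(\kind)$ are precisely the sets
$\st X$, $X\in\Def^n(R)$.
\end{itemize}

\begin{theorem}\label{equi}
The following are equivalent:
\begin{enumerate}
\item[$(1)$] $\C(2)$;
\item[$(2)$] $\C(n)$ for all $n$;
\item[$(3)$] $\Sigma$;
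\item[$(4)$] $\Sigma_{\mathrm i}$;
\item[$(5)$] for all $n$, the sets $\st X$, $X\in\Def^n(R)$, generate
$\Def^n(\kind)$;
\item[$(6)$] the sets $\st X$, $X\in\Def^2(R)$, generate $\Def^2(\kind)$;
\item[$(7)$] $\kind$ is o-minimal.
\end{enumerate}
\end{theorem}

\noindent
The implications $(3)\Rightarrow(2)$ and $(4)\Rightarrow(5)$ are from
Ma\v{r}\'{i}kov\'{a}'s paper \cite{st1}. We quote them, as \cite{DM} does, but
only to close the circle in Theorem~\ref{equi}. The implications
$(1)\Rightarrow(3)$ and $(6)\Rightarrow(1)$ are the contribution of \cite{DM},
and $(7)\Rightarrow(3)$ was added in \cite{res}. So the two theorems are known,
and what is new here is their proof. In Section~\ref{sigma} we show
$(1)\Rightarrow(3)$ and $(6)\Rightarrow(7)\Rightarrow(3)$ directly, and
Sections~\ref{subd}--\ref{proof} prove Theorem~\ref{main} from (7).
These arguments use no result of \cite{DM}, \cite{st1} or \cite{res}.

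\bigskip\noindent
{\bf Comparison with earlier proofs.}
In \cite{DM}, $\Sigma$ is obtained from hausdorff limits, within the same
induction as the triangulation, and that induction also calls on the good cell
decomposition of \cite{st1}. The route of \cite{res} passes through a reduction
to the plane, definable triviality, invariance of domain, and gradient
estimates along level curves. We replace all this by Lemma~\ref{talweg}, which
needs only definable choice and the monotonicity theorem. That lemma is a
finite-difference form of Kurdyka's talweg method \cite{K}; see \cite{BDLM} for
discrete talwegs and \cite{DD} for definable families over the reals. A curve
of least gradient also appears in \cite{res}, and a choice of farthest points
in Section~2 of \cite{DM}. The point here is to fix one infinitesimal step and
to add up the steps by taking a supremum.

The triangulation follows the classical plan \cite{book,Coste}: choose a good
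direction, triangulate the base, and lift. From \cite{DM} we take the use of
directions that are good over both $R$ and $\bk$, the path argument showing
that a function induces one over $\bk$, the way $\Sigma$ is applied, and the
choice of centres in a subdivision. But the two extension lemmas of \cite{DM}
give way to the nearest point map onto a simplex. Its ordered vertices,
multifunctions and glued liftings give way to one formula and a derived
subdivision.

\bigskip\noindent
{\bf Preliminaries.}
From \cite{book} we use monotonicity, $C^1$ cell decomposition, dimension,
definable choice, the intermediate and mean value theorems, and the following
two facts, valid in every o-minimal field.
\begin{itemize}
\item[(A)] Continuous definable images of closed bounded sets are closed and
bounded. Hence a definable bijection with closed bounded graph is a
homeomorphism. (Chapter 6.)
\item[(B)] If a definable $T\subseteq R^{n+1}$ has empty interior, then for a
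dense set of $u\in R^n$, each line parallel to $(u,1)$ has finite intersection
with $T$. (Good Directions Lemma, p.~117.)
\end{itemize}
We put $|x|:=\sum_i|x_i|$ and write $x\approx y$ for $|x-y|\in\ma$.
``Increasing'' and ``monotone'' are meant weakly. For functions $f\le g$ on
$A$, the graph of $f$ is $\Gamma(f|A)$, and $[f,g]_A$, $(f,g)_A$ are the sets
of $(x,y)$ with $x\in A$ and $y\in[f(x),g(x)]$, respectively
$y\in(f(x),g(x))$.

A {\em cut interval\/} is an interval $(a,b)$ with $0<a\in\ma$ and
$\ma<b\le1$. Moving its endpoints inward by infinitesimals gives another cut
interval. Since $\ma$ has no supremum in $R$, every definable subset of $R$
contains or is disjoint from some cut interval. We call this {\em overspill}.

A map $f\colon X\to V^m$, $X\subseteq V^n$, is {\em $V$-continuous\/} if it is
definable and continuous and $x\approx y$ implies $f(x)\approx f(y)$. It then
induces $f_{\st}\colon\st X\to\bk^m$, with graph $\st\Gamma(f)$. This map is
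continuous: given $a\in X$ and $e>\ma$, the implication
$|x-a|<t\Rightarrow|f(x)-f(a)|<e$ holds for all $t\in\ma^{>0}$, so by overspill
for some $t>\ma$. A {\em $V$-homeomorphism\/} is a $V$-continuous bijection
with $V$-continuous inverse. Thus a $V$-triangulation of $X\subseteq V^n$ is
the same thing as a $V$-complex $K$ in $R^n$ with a $V$-homeomorphism
$X\to|K|$.

\section{O-minimality of $\kind$ and $\Sigma$}\label{sigma}

For nonempty definable $A,B\subseteq V^n$, let $d(x,B):=\inf_{y\in B}|x-y|$,
and let $d_H(A,B)$ be the larger of $\sup_{x\in A}d(x,B)$ and
$\sup_{y\in B}d(y,A)$. Then $d_H$ satisfies the triangle inequality, and
$d_H(A,B)\in\ma$ implies $\st A=\st B$. The first lemma needs no assumption
on $(R,V)$.

\begin{lemma}\label{talweg}
Let $X\subseteq V^{1+n}$ be definable, with $X(t)\neq\emptyset$ for all $t$ in
some cut interval, and let $\eta\in\ma^{>0}$. Then there are a cut interval $J$
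and a definable increasing $\Psi\colon J\to V$ such that
$$d_H\big(X(s),X(t)\big)\le\Psi(t+\eta)-\Psi(s)
\qquad\text{whenever } s\le t \text{ and } s,\,t+\eta\in J.$$
\end{lemma}

\begin{proof}
For $t$ in a small enough cut interval we can define
$$\rho(t):=\sup\{d(x,X(u)):\ x\in X(t),\ |u-t|\le\eta\}.$$
Choose definably $\gamma(t)\in X(t)$ and $u(t)\in[t-\eta,t+\eta]$ with
$\rho(t)\le2\,d\big(\gamma(t),X(u(t))\big)$. Take a cut interval $(a,b)$ on
which every coordinate $\gamma_i$ is defined and monotone. With suitable signs,
$\psi:=2\sum_i\pm\gamma_i$ is increasing on $(a,b)$ and satisfies
$|\psi(t)-\psi(u)|=2|\gamma(t)-\gamma(u)|$. Let $J:=(a+\eta,b-\eta)$. For
$t\in J$ we have $\gamma(u(t))\in X(u(t))$, and therefore
$$\rho(t)\le2\,|\gamma(t)-\gamma(u(t))|\le\psi(t+\eta)-\psi(t-\eta).$$
Put $\Psi(t):=\psi(t-\eta)+\psi(t)+\psi(t+\eta)$. If $v,v+\eta\in J$ and
$v\le w\le v+\eta$, then
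\begin{equation}\label{step}
\begin{split}
d_H\big(X(v),X(w)\big)&\le\max\{\rho(v),\rho(w)\}\\
&\le\psi(v+2\eta)-\psi(v-\eta)=\Psi(v+\eta)-\Psi(v).
\end{split}
\end{equation}
Now fix $s,t$ as in the lemma. The definable set
$$A:=\{v\in[s,t]:\ d_H(X(s),X(v))\le\Psi(v)-\Psi(s)\}$$
contains $s$. Take $v\in A$ with $v+\eta>\sup A$. If $v+\eta\le t$, then
\eqref{step} and the triangle inequality give $v+\eta\in A$, which is
impossible. So $v\le t<v+\eta$, and \eqref{step} with $w=t$ yields
$$d_H\big(X(s),X(t)\big)\le\Psi(v+\eta)-\Psi(s)\le\Psi(t+\eta)-\Psi(s).
\qedhere$$
\end{proof}

\begin{proposition}\label{stable}
Suppose every nonempty bounded set in $\Def^1(\kind)$ has an infimum in $\bk$.
Then for each definable $X\subseteq V^{1+n}$ there is $\epsilon\in\ma^{>0}$
such that $\st X(t)=\st X(\epsilon)$ whenever $\epsilon\le t\in\ma$.
In particular, $\Sigma$ holds.
\end{proposition}

\begin{proof}
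If $X(t)=\emptyset$ throughout a cut interval, this is clear. Otherwise, by
overspill, Lemma~\ref{talweg} applies; take $\eta,J,\Psi$ as there. The set
$$\{\st\Psi(t):\ \ma<t\in J\}
=\{y:\ (x,y)\in\st\Gamma(\Psi)\text{ for some }x>0\}$$
is nonempty, bounded and definable in $\kind$, so it has an infimum $\st c$,
$c\in V$. The inequality $\Psi(t)>c-t$ holds for all $t\in J$ with $t>\ma$,
hence by overspill for some $t=\epsilon\in J\cap\ma$. For
$\epsilon\le t\in\ma$, monotonicity gives
$$\st c\le\st\Psi(\epsilon)\le\st\Psi(t+\eta)\le\st c,$$
and so $d_H(X(\epsilon),X(t))\le\Psi(t+\eta)-\Psi(\epsilon)\in\ma$.
\end{proof}

\begin{corollary}\label{zero}
Suppose $\kind$ is o-minimal, $X\subseteq V^n$ is closed, and
$\delta\colon X\to V^{\ge0}$ is $V$-continuous. Then the zero set of
$\delta_{\st}$ equals $\st Z$ for some closed definable $Z\subseteq X$.
\end{corollary}

\begin{proof}
That zero set is the union of the sets $\st\{x:\delta(x)\le t\}$ with
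$t\in\ma^{>0}$. Apply Proposition~\ref{stable} to
$\{(t,x):\ x\in X,\ \delta(x)\le t\le1\}$, and let
$Z:=\{x:\delta(x)\le\epsilon\}$.
\end{proof}

\noindent
Next we check that the first hypothesis of Theorem~\ref{main} implies the
second.

\begin{lemma}\label{omin}
If the sets $\st X$, $X\in\Def^2(R)$, generate $\Def^2(\kind)$, then $\kind$ is
o-minimal.
\end{lemma}

\begin{proof}
Let $Y\in\Def^1(\kind)$. Using $y\mapsto1/y$ we reduce to $Y\subseteq[-1,1]$.
Within $[-1,1]^2$, the set $\bk\times Y$ is a boolean combination of finitely
many $\st X_i$ with definable $X_i\subseteq[-2,2]^2$. Cell decomposition gives
a closed interval $J\subseteq[-1,1]$ of length $>\ma$ and definable $C^1$
functions $g_0<\dots<g_l\colon J\to[-2,2]$ with monotone derivatives, such that
each $X_i$ is over $J$ a union of graphs $\Gamma(g_j)$ and bands
$(g_j,g_{j+1})_J$. By the mean value theorem, $g_j'$ takes a value in $V$ on
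the first third of $J$ and on the last third. So all its values on the middle
third are in $V$. If $c$ is the midpoint of $J$, it follows that
$g_j(t)\approx g_j(c)$ for $t\approx c$, and hence
$$(\st X_i)(\st c)=\st\big(X_i(c)\big).$$
The right side is a finite union of points and intervals, and $Y$ is within
$[-1,1]$ a boolean combination of the sets on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equi}]
Lemma~\ref{omin} and Proposition~\ref{stable} give
$(6)\Rightarrow(7)\Rightarrow(3)$. Assume (1), and let $Y\in\Def^1(\kind)$ be
nonempty and bounded, with closure $\overline Y$. Then
$\overline Y\times\{0\}=\st X$ for a definable $X$, which we can take
$V$-bounded. So $\overline Y$ is the standard part of the projection of $X$,
and has a least element. Proposition~\ref{stable} now gives (3). The
implications $(2)\Rightarrow(1)$, $(3)\Rightarrow(4)$, $(5)\Rightarrow(6)$ are
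trivial, and $(3)\Rightarrow(2)$, $(4)\Rightarrow(5)$ are in \cite{st1}.
\end{proof}

\section{Derived subdivisions}\label{subd}

We first recall a standard construction (see \cite[Chapter 2]{RS}), which works
over $R$ and over $\bk$. A {\em polytope\/} $P$ is the convex hull of a
nonempty finite set, and $P^{\oo}$ is its interior in its affine span. By a
{\em polytopal complex\/} we mean a finite set $\cP$ of polytopes such that the
sets $P^{\oo}$ are pairwise disjoint and each $P\setminus P^{\oo}$ is a union
of members of $\cP$. Every complex is one.

Choose a {\em centre\/} $b(P)\in P^{\oo}$ for each $P\in\cP$. Then the convex
hulls $[b(P_0),\dots,b(P_k)]$, for the chains
$P_0\subsetneq\dots\subsetneq P_k$ in $\cP$, form a complex $b(\cP)$. Moreover,
$P^{\oo}$ is the union of the sets $[b(P_0),\dots,b(P_k)]^{\oo}$ with $P_k=P$.
This follows by adding the polytopes in order of increasing dimension: $P$ is
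the cone with apex $b(P)$ over $P\setminus P^{\oo}$, and the latter is the
union of the members of $\cP$ properly contained in $P$.

The map $\st$ commutes with taking convex hulls of finite subsets of $V^n$. So
for a simplex $S\subseteq V^n$, if $\st S$ is a simplex, then each of its faces
is the standard part of a face of $S$. Hence a subcomplex of a $V$-complex is a
$V$-complex, and a $V$-triangulation restricts to a $V$-triangulation of any
closed set with which it is compatible.

\begin{lemma}\label{derived}
Let $\cP$ be a polytopal complex in $V^n$ such that
$\st\cP:=\{\st P:P\in\cP\}$ is a polytopal complex. Then there are centres $b$
for $\cP$ and $\beta$ for $\st\cP$ with $\st b(\cP)=\beta(\st\cP)$. In
particular, $b(\cP)$ is a $V$-complex.
\end{lemma}

\begin{proof}
Choose $\beta$ arbitrarily. As $P^{\oo}$ is dense in $P$, we have
$\st(P^{\oo})=\st P$, so we can choose $b(P)\in P^{\oo}$ with
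$\st b(P)=\beta(\st P)$. The standard part of the simplex of a chain
$P_0\subsetneq\dots\subsetneq P_k$ is then the simplex of the chain
$\st P_0\subseteq\dots\subseteq\st P_k$, with repetitions deleted. Thus
$\st b(\cP)$ is a subcomplex of $\beta(\st\cP)$. It has the same union, so the
two are equal.
\end{proof}

\noindent
Let $K$ be a $V$-complex, and take $K':=b(K)$ as in this lemma, so
$\st K'=\beta(\st K)$. For $f\colon|K|\to R$, let $\hat f$ be the function that
is affine on each simplex of $K'$ and agrees with $f$ at the vertices of $K'$.
For $g\colon|\st K|\to\bk$, define $\hat g$ in the same way from $\st K'$.

\begin{lemma}\label{interp}
\begin{enumerate}
\item[$(1)$] If $f$ is $V$-continuous, then so is $\hat f$, and
$(\hat f)_{\st}=\widehat{f_{\st}}$.
\item[$(2)$] If $f\ge0$ and its zero set is a union of simplexes of $K$, then
$\hat f\ge0$ and $\hat f$ has the same zero set as $f$. The same holds over
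$\bk$, for $\st K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x\in|K|$ as $\sum_jt_jb(S_j)$, where $S_0\subsetneq\dots\subsetneq S_k$
is a chain in $K$, all $t_j>0$, and $\sum_j t_j=1$. Then $x\in S_k^{\oo}$ and
$\hat f(x)=\sum_jt_jf(b(S_j))$.

For (1), the points $\st b(S_j)$ are vertices of one simplex of $\st K'$, so
$$\st\hat f(x)=\sum_j\st(t_j)\,f_{\st}\big(\st b(S_j)\big)
=\widehat{f_{\st}}(\st x).$$
For (2), if $f$ vanishes at a point of $S_k^{\oo}$, then it vanishes on all of
$S_k$. So each of the conditions $f(x)=0$ and $\hat f(x)=0$ is equivalent to
$f|S_k=0$. The argument over $\bk$ is identical.
\end{proof}

\section{Covering by graphs}\label{cover}

In this section $\kind$ is o-minimal. The first lemma is contained in
Corollary~2.8 of \cite{st1}; we include a proof.

\begin{lemma}\label{thin}
If a definable $T\subseteq V^n$ has empty interior, then so does $\st T$.
\end{lemma}

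\begin{proof}
For $n=1$ the set $T$ is finite. Assume the lemma for $n$, and let
$T\subseteq V^{n+1}$. By cell decomposition and the o-minimality of $\kind$ we
may assume that $T$ is a cell. If its projection $U\subseteq V^n$ is not open,
apply the inductive assumption to $U$. Otherwise $T$ is the graph of a
continuous $f\colon U\to V$.

Suppose $\st T\supseteq B\times[\alpha,\alpha']$ with $B$ an open box and
$\alpha<\alpha'$. Only finitely many fibers of $f$ have interior, so there is
$c\in V$ with $\alpha<\st c<\alpha'$ such that $D:=\bd U\cup f^{-1}(c)$ has
empty interior. By induction there is $a\in B\setminus\st D$. Take $x,x'\in U$
with standard part $a$ such that $\st f(x)=\alpha$ and $\st f(x')=\alpha'$. The
segment $[x,x']$ misses $D$. So it lies in $U$ and $f$ omits the value $c$ on
it, contradicting the intermediate value theorem.
\end{proof}

\noindent
Call $T\subseteq V^{n+1}$ {\em vertically finite\/} if $T$ and $\st T$ have
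finite intersection with every vertical line in $R^{n+1}$ and $\bk^{n+1}$,
respectively.

\begin{lemma}\label{shear}
If a definable $T\subseteq V^{n+1}$ has empty interior, then for some
$u\in V^n$ its image under $(x,y)\mapsto(x-yu,y)$ is vertically finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{thin} and (B) in $\kind$, there is $v\in\bk^n$ such that lines
parallel to $(v,1)$ meet $\st T$ in finite sets. The set $\st^{-1}(v)$ is
nonempty and open in $R^n$. So by (B) in $R$ it contains a point $u$ such that
lines parallel to $(u,1)$ meet $T$ in finite sets.
\end{proof}

\noindent
Let $\Tr(n)$ denote the conclusion of Theorem~\ref{main} for subsets of $V^n$.

\begin{lemma}\label{graphs}
Assume $\Tr(n)$. Let $r\in V^{>0}$ and $X:=[-r,r]^n$, and let
$T\subseteq X\times[-r,r]$ be definable, closed and vertically finite. Then $T$
is covered by the graphs of $V$-continuous functions
$-r=f_0\le f_1\le\dots\le f_N=r$ on $X$.
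\end{lemma}

\begin{proof}
By cell decomposition, $T$ is a finite union of graphs of continuous definable
functions on cells in $X$. Take a $V$-triangulation $(\phi,K)$ of $X$
compatible with these cells. The $V$-homeomorphism $\phi\times\mathrm{id}$
takes $T$ to a closed, vertically finite set $T'$, which is a finite union of
graphs of continuous definable functions $f\colon S^{\oo}\to[-r,r]$ with
$S\in K$.

Consider one such $f$, and let $a\in S$. Since $S^{\oo}$ is convex, each $c$
strictly between $\liminf_{x\to a}f(x)$ and $\limsup_{x\to a}f(x)$ is a value
of $f$ arbitrarily near $a$, so $(a,c)\in T'$. As $T'$ is vertically finite,
the two limits agree. Thus $f$ extends continuously to $S$, with graph in $T'$.
If $x\approx x'$ in $S$, then $f$ takes on $[x,x']$ all values between $f(x)$
and $f(x')$. So $\st T'$ contains the vertical segment from $\st(x,f(x))$ to
$\st(x',f(x'))$, which forces $f(x)\approx f(x')$. Hence $f$ is $V$-continuous
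on $S$.

Let $\pi_S\colon R^n\to S$ be the nearest point map for the euclidean distance.
It is definable, and it is $1$-Lipschitz for that distance because $S$ is
convex. The functions $f\circ\pi_S\circ\phi$ on $X$ are therefore
$V$-continuous, and their graphs cover $T$. Add the constants $\pm r$ to this
list and sort it pointwise. The sorted functions are built from the given ones
by $\max$ and $\min$, so they are $V$-continuous.
\end{proof}

\section{The Straightening Lemma}\label{straight}

We now move the graphs of the previous section to piecewise affine ones. This
can be done over $R$ and $\bk$ at once, provided the base complex records where
consecutive functions are equal and where their standard parts are equal.

\begin{lemma}\label{straighten}
Let $K$ be a $V$-complex in $R^n$, let $-r=f_0\le\dots\le f_N=r$ be
$V$-continuous functions on $|K|$, with $r\in V^{>0}$, and put
$\delta_i:=f_{i+1}-f_i$. Suppose that for all $i<N$ the zero set of $\delta_i$
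is a union of simplexes of $K$, and that of $(\delta_i)_{\st}$ is a union of
simplexes of $\st K$. Then $W:=|K|\times[-r,r]$ has a $V$-triangulation
compatible with all sets $\Gamma(f_i|S^{\oo})$ and $(f_i,f_{i+1})_{S^{\oo}}$,
$S\in K$.
\end{lemma}

\begin{proof}
Take $K'$ as in Lemma~\ref{interp} and put $g_i:=\hat f_i$. Then
$-r=g_0\le\dots\le g_N=r$ and $g_{i+1}-g_i=\hat\delta_i$. By that lemma,
$\hat\delta_i$ has the same zeros as $\delta_i$, and $(\hat\delta_i)_{\st}$ has
the same zeros as $(\delta_i)_{\st}$. With $\theta(t):=\max\{0,\min\{t,1\}\}$,
define $V$-continuous surjections $F,G\colon|K|\times[0,N]\to W$ by
\begin{align*}
F(x,t)&:=\Big(x,\ -r+\sum_{i<N}\theta(t-i)\,\delta_i(x)\Big),\\
G(x,t)&:=\Big(x,\ -r+\sum_{i<N}\theta(t-i)\,\hat\delta_i(x)\Big).
\end{align*}
For $s\le t$ we have $F(x,s)=F(x,t)$ if and only if $\delta_i(x)=0$ for each
$i$ with $\theta(s-i)<\theta(t-i)$, and similarly for $G$. So $F$ and $G$ have
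the same fibers. The maps $F_{\st}$ and $G_{\st}$ are given by the same
formulas over $\bk$, so they too have the same fibers. That is,
$$F(p)=F(q)\iff G(p)=G(q),\qquad F(p)\approx F(q)\iff G(p)\approx G(q).$$
Hence $h(F(p)):=G(p)$ defines a bijection $h\colon W\to W$ that preserves
$\approx$ in both directions. Its graph is the image of $(F,G)$, so by (A) it
is a $V$-homeomorphism. For $S\in K$ it maps $\Gamma(f_i|S^{\oo})$ onto
$\Gamma(g_i|S^{\oo})$ and $(f_i,f_{i+1})_{S^{\oo}}$ onto
$(g_i,g_{i+1})_{S^{\oo}}$.

Let $\cP$ consist of the polytopes $\Gamma(g_i|S)$ and $[g_i,g_{i+1}]_S$ with
$S\in K'$. On $S^{\oo}$ the nonnegative affine function $g_{i+1}-g_i$ is either
identically zero or everywhere positive. So the sets $P^{\oo}$, $P\in\cP$, are
the graphs $\Gamma(g_i|S^{\oo})$ and the nonempty bands
$(g_i,g_{i+1})_{S^{\oo}}$, and they partition $W$. For $P$ over $S$, the set
$P\setminus P^{\oo}$ is a union of graphs over $S$ and of members of $\cP$ over
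proper faces of $S$. Thus $\cP$ is a polytopal complex.

Taking standard parts gives
$$\st\Gamma(g_i|S)=\Gamma\big((g_i)_{\st}|\st S\big),\qquad
\st[g_i,g_{i+1}]_S=[(g_i)_{\st},(g_{i+1})_{\st}]_{\st S}.$$
By Lemma~\ref{interp} the $(g_i)_{\st}$ are affine on the simplexes of the
complex $\st K'$. So $\st\cP$ is the result of the same construction over
$\bk$, and is a polytopal complex as well. Lemma~\ref{derived} provides a
$V$-complex $b(\cP)$, and $(h,b(\cP))$ is a $V$-triangulation of $W$. It is
compatible with the stated sets, because their images under $h$ are unions of
sets $P^{\oo}$, $P\in\cP$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

By Lemma~\ref{omin} we may assume that $\kind$ is o-minimal. We prove $\Tr(n)$
by induction, the case $n=0$ being trivial. For $n=1$, cut $X$ into points and
segments at the boundary points of $X,X_1,\dots,X_k$. Since $\st$ is
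increasing, this gives a $V$-complex, and we take $\phi$ to be the identity.

Assume $\Tr(n)$, $n\ge1$. Let $Y_0\subseteq V^{n+1}$ be closed and definable,
with definable subsets $Y_1,\dots,Y_k$. The closed set
$T:=\bd Y_0\cup\dots\cup\bd Y_k$ has empty interior. The linear map of
Lemma~\ref{shear} is a $V$-homeomorphism on each definable subset of $V^{n+1}$,
so we may assume that $T$ is vertically finite. Take $r\in V^{>0}$ with
$Y_0\subseteq X\times[-r,r]$, where $X:=[-r,r]^n$. Let $f_0,\dots,f_N$ be given
by Lemma~\ref{graphs}, and put $\delta_i:=f_{i+1}-f_i$. By
Corollary~\ref{zero}, the zero set of $(\delta_i)_{\st}$ is $\st Z_i$ for a
closed definable $Z_i\subseteq X$.

Use $\Tr(n)$ to obtain a $V$-triangulation $(\phi,K)$ of $X$ compatible with
all the sets
$$\delta_i^{-1}(0),\quad Z_i,\quad \{x:(x,f_i(x))\in Y_j\},\quad
\{x:(x,f_i(x)+\tfrac12\delta_i(x))\in Y_j\}.$$
A vertical interval $\{x\}\times(f_i(x),f_{i+1}(x))$ misses $T$, so it lies
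inside or outside $Y_j$ according as its midpoint does. Consequently each $Y_j$
is a union of sets $\Gamma(f_i|A)$ and $(f_i,f_{i+1})_A$ with
$A=\phi^{-1}(S^{\oo})$, $S\in K$.

The sets $\phi(\delta_i^{-1}(0))$ and $\phi(Z_i)$ are closed, so they are
unions of simplexes of $K$. Then the zero set $\st\phi(Z_i)$ of
$(\delta_i\circ\phi^{-1})_{\st}$ is a union of simplexes of $\st K$. Thus
Lemma~\ref{straighten} applies to the functions $f_i\circ\phi^{-1}$. Composing
the resulting $V$-triangulation with $\phi\times\mathrm{id}$, we get a
$V$-triangulation of $X\times[-r,r]$ compatible with $Y_0,\dots,Y_k$. Its
restriction to the closed set $Y_0$ is a $V$-triangulation of $Y_0$ compatible
with $Y_1,\dots,Y_k$. This proves $\Tr(n+1)$, and the theorem. \qed

\begin{thebibliography}{9}

\bibitem{BDLM} J.~Bolte, A.~Daniilidis, O.~Ley and L.~Mazet, Characterizations
of {\L}ojasiewicz inequalities: subgradient flows, talweg, convexity,
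{\em Trans. Amer. Math. Soc.} 362 (2010), 3319--3363.

\bibitem{Coste} M.~Coste, {\em An Introduction to O-minimal Geometry},
Istituti Editoriali e Poligrafici Internazionali, Pisa, 2000.

\bibitem{DD} A.~Daniilidis and D.~Drusvyatskiy, Sweeping by a tame process,
arXiv:1412.8581.

\bibitem{book} L.~van den Dries, {\em Tame Topology and O-minimal Structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{DM} L.~van den Dries and J.~Ma\v{r}\'{i}kov\'{a}, Triangulation in
o-minimal fields with standard part map, {\em Fund. Math.} 209 (2010),
133--155; arXiv:0901.2339.

\bibitem{K} K.~Kurdyka, On gradients of functions definable in o-minimal
structures, {\em Ann. Inst. Fourier} 48 (1998), 769--783.

\bibitem{st1} J.~Ma\v{r}\'{i}kov\'{a}, O-minimal fields with standard part map,
{\em Fund. Math.} 209 (2010), 115--132; arXiv:0901.2337.

\bibitem{res} J.~Ma\v{r}\'{i}kov\'{a}, O-minimal residue fields of o-minimal
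fields, arXiv:1001.1575.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, {\em Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\end{thebibliography}

\end{document}
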